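\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[tm]{Definition}
\newtheorem{rmk}[tm]{Remark}
\newtheorem{ex}[tm]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\AAA}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\HH}{\mathbb H}
\newcommand{\IH}{I\!H}
\newcommand{\ff}{\mathbf f}
\newcommand{\mt}{\mathbf t}
\newcommand{\one}{\mathbf 1}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\pI}{\phi_{\rm I}}
\newcommand{\pII}{\phi_{\rm II}}
\newcommand{\pIII}{\phi_{\rm III}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

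\title{All the Hodge-theoretic splitting mechanisms\\ for projective maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A relatively ample line bundle splits the perverse Leray filtration of a
projective map in more than one way. Deligne gave three constructions,
and de Cataldo added two and proved that all five split the filtration
in the category of mixed Hodge structures. We determine all the
constructions of this kind. If a rule produces splittings of mixed Hodge
structures and is natural for the maps built from pull-backs, Gysin maps
and residues, then it is given by an explicit non-commutative formula.
The coefficients of the formula are unique, and they can be arbitrary
rational numbers. Exactly one rule is compatible with the K\"unneth formula.
\end{abstract}

\tableofcontents

\section{Introduction and main theorem}

Fix a projective map $f:X\to Y$ between complex quasi projective
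varieties, with $X$ irreducible, and the first Chern class $\eta$ of an
$f$-ample line bundle. The graded mixed Hodge structure (MHS)
$H:=\bigoplus_d \IH^d(X,\Q)$ carries the perverse Leray filtration $P$,
whose steps are mixed Hodge substructures \cite{saito,pf2}. We center $P$
at zero, and we set $H_p:=P_pH/P_{p-1}H$ and $H_*:=\bigoplus_pH_p$.
The relative hard Lefschetz theorem \cite{bbd} gives isomorphisms
$\eta^k:H_{-k}\cong H_k(k)$ for $k\geq 0$. A \emph{good splitting} is a
filtered isomorphism $H_*\cong H$ that preserves the cohomological degree
and induces the identity on the graded pieces.

Deligne \cite{del} used $\eta$ to construct three good splittings
$\pI,\pII,\pIII$. The main theorem of de Cataldo's paper
\cite[Theorem 1.1.1]{dc} exhibits five,
\begin{equation}\label{five}
\omega_{\rm I},\ \omega_{\rm II},\ \pI,\ \pII,\ \pIII\;:\; H_*\longrightarrow H,
\end{equation}
and states that they are isomorphisms of MHS. In general they are pairwise
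distinct. De Cataldo and Migliorini \cite{proj} later proved that the
projectors of $\pI$ are absolute Hodge and motivated, and there are
analogous distinguished splittings for abstract Lefschetz modules
\cite{ahl}. These results concern particular splittings. They leave open
how many natural splittings there are, and whether one of them is
preferable to the rest.

We answer both questions in Theorem \ref{main}. The natural splittings of
MHS form an infinite dimensional affine space with explicit coordinates,
and (\ref{five}) is a list of five of its points. The origin is $\pIII$,
and it is the only point compatible with products. Naturality is assumed
only for maps that come from geometry. It then holds for all the linear
maps that respect $P$ and $\eta$, and the splitting lifts to the derived
category of $Y$ (Remark \ref{derived}). We also find the exact condition
under which all the natural splittings of a given map agree
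(Corollary \ref{agree}).

The linear algebra starts from Deligne's letter in the appendix to
\cite{dc}. The letter uses $\pIII$ to describe the tensor category of
filtered objects with a hard Lefschetz operator; for related structures
see \cite{bp,hmms}. From this description one easily obtains many natural
splittings. The work lies in showing that geometry neither identifies two
of them nor produces new ones. We prove three facts to this end.
\begin{enumerate}
\item Every graded and filtered vector space with a hard Lefschetz operator
is a quotient of a sum of cohomologies of toric maps
(Proposition \ref{toric}).
\item The cohomology of a projective map with nonsingular domain and affine
target is covered, through geometric maps, by the cohomology of products of
a toric map and an identity map (Proposition \ref{cover}). No case of the
standard conjectures is needed.
\item The only natural endomorphisms of the MHS on the cohomology of
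nonsingular varieties are the scalars (Proposition \ref{rigid}).
\end{enumerate}
The study of the natural endomorphisms of cohomology goes back to Nori;
see \cite{hm}. The monodromy statement behind the third fact is an affine
counterpart of a step in Schnell's work on the tube mapping \cite{schnell}.
We do not address whether the projectors of the splittings are algebraic.

\subsection{The main theorem}\label{statement}

Varieties are complex and quasi projective, and cohomology has rational
coefficients. We call a pair $\ff=(f:X\to Y,\eta)$ as above a
\emph{polarized map}, and we write $\HH(\ff):=(H,P,\eta)$.
A \emph{morphism} $u:\HH(\ff)\to\HH(\ff')$ is a linear map that preserves
$P$ and commutes with $\eta$. It induces a map $u_*:H_*\to H'_*$.

A linear map $H^d(X)\to H^{d'}(X')$, with $X$ and $X'$ nonsingular, is
\emph{geometric} if it is a rational linear combination of composites of
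maps of the following three kinds between cohomology groups of nonsingular
varieties: pull-backs, Gysin maps for proper maps, and residues
$H^{d+1}(Z\times\Gm)\to H^d(Z)$. Here varieties may be disconnected.
A linear map $H(X)\to H(X')$ is geometric if all its components are.

\begin{defi}\label{mech}
A \emph{splitting mechanism} is a rule $\phi$ that assigns a good splitting
$\phi(\ff)$ to every polarized map with nonsingular domain, in such a way
that
\[
u\circ\phi(\ff)=\phi(\ff')\circ u_*
\]
for every geometric morphism $u:\HH(\ff)\to\HH(\ff')$. It is
\emph{Hodge-theoretic} if every $\phi(\ff)$ is an isomorphism of MHS.
\end{defi}

We say that the elements of $H_p$ have \emph{level} $p$. Let $E$ be the
operator of level $2$ induced by $\eta$ on $H_*$. Together with the
grading by level, it extends uniquely to an action of $\sltwo$, with
lowering operator $\Lambda$. Set $Q_i:=H_{-i}\cap\Ker\Lambda$, so that
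$H_*=\bigoplus_{0\leq j\leq i}E^jQ_i$. The splitting $\pIII$ is the unique
good splitting such that
\begin{equation}\label{normal}
\pIII^{-1}\circ\eta\circ\pIII=E+N,\qquad [\Lambda,N]=0 .
\end{equation}
Write $N=\sum_{k\geq0}x_k$, where $x_k$ lowers the level by $k$, and set
\[
x_{k,a}:=(\ad E)^a x_k,\qquad 0\leq a\leq k .
\]
A \emph{word} is a formal product $w=x_{k_n,a_n}\cdots x_{k_1,a_1}$ of
these symbols. It acts on $H_*$ and raises the cohomological degree by
$2|w|$, where $|w|:=\sum_s(a_s+1)$.

Let $c$ be any family of rational numbers $c(i,j,w)$, indexed by the
integers $i,j$ and the words $w$ with $1\leq|w|\leq j\leq i$. Define
$\phi_c:H_*\to H$ by
\begin{equation}\label{formula}
\phi_c(E^jq):=\pIII\Big(E^jq+\sum_{1\leq|w|\leq j}c(i,j,w)\;w\,E^{j-|w|}q\Big),
\qquad q\in Q_i,\ \ 0\leq j\leq i .
\end{equation}
The sum is finite. Indeed, if the levels lie in $[-r,r]$, then only the
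coefficients with $i\leq r$ and all $k_s\leq 2r$ contribute.

\begin{tm}\label{main}
\
\begin{enumerate}
\item For every $c$ and every polarized map, $\phi_c$ is a good splitting
and an isomorphism of MHS. It commutes with all morphisms. The same holds
with compact supports. Each of the five splittings {\rm(\ref{five})} is
$\phi_c$ for some $c$ independent of the map.
\item The map $c\mapsto\phi_c$ is a bijection from the set of all families
$c$ onto the set of Hodge-theoretic splitting mechanisms.
\item Suppose that a rule assigns a good splitting of MHS to every
polarized map, with possibly singular domain. Suppose that it commutes with
the morphisms that are sums of maps of MHS $H\to H'(n)$, $n\in\Z$. Then the
rule is $\phi_c$ for a unique $c$.
\item Among all splitting mechanisms, Hodge-theoretic or not, $\pIII$ is the
only one compatible with the K\"unneth formula. It is already the only one
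compatible with the product by $(\PP^1\to{\rm pt},\,c_1(\mathcal O(1)))$.
\end{enumerate}
\end{tm}

The summands $E^jQ_i$ decompose further by supports, compatibly with the
MHS \cite[\S1.1]{dc}. Every $\phi_c$ carries this finer decomposition to $H$.

\begin{proof}
Part (1) is Proposition \ref{exist}. It shows in particular that $\phi_c$
is a Hodge-theoretic mechanism.

Conversely, let $\phi$ be a Hodge-theoretic mechanism. By Proposition
\ref{coeff}, it is determined by a family of coefficients $z(i,j,w)$. Each
coefficient is an endomorphism of the MHS $H^d(W)$, defined for all $d$ and
all nonsingular $W$, that commutes with geometric maps. By Proposition
\ref{rigid}, it is a rational number $c(i,j,w)$. The coefficients of
$\phi_c$ are these same numbers, so $\phi=\phi_c$, and $c$ is unique. This
proves (2).

A rule as in (3) restricts to a Hodge-theoretic mechanism, so it equals
some $\phi_c$ when the domain is nonsingular. Both the rule and $\phi_c$
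commute with the morphisms of Lemma \ref{singular}, so they agree for all
polarized maps. Part (4) is Proposition \ref{kunneth}.
\end{proof}

\section{The splittings $\phi_c$ and their toric models}

\subsection{Hard Lefschetz triples as modules}

An \emph{HL triple} $(V,P,e)$ consists of a finite dimensional $\Z$-graded
rational vector space $V$, a finite increasing filtration $P$ by graded
subspaces, and an operator $e$ of degree $2$. We require that
$eP_p\subseteq P_{p+2}$ and that $e^k:V_{-k}\to V_k$ be bijective for all
$k\geq0$, where $V_p:=P_p/P_{p-1}$. Morphisms, good splittings, levels, $E$,
$\Lambda$ and $Q_i$ are defined as in \S\ref{statement}. Every morphism is a
sum of morphisms that are homogeneous for the degree. A \emph{shift} of an HL
triple is obtained by translating the degree and leaving $P$ alone. Subobjects
and quotients are always graded.

The tensor product carries the product filtration and the operator
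$e\otimes1+1\otimes e'$. The K\"unneth formula and the exactness of the
external product for the perverse $t$-structure give
$\HH(\ff\times\ff')=\HH(\ff)\otimes\HH(\ff')$.

\begin{pr}[Deligne]\label{deligne}
An HL triple has a unique good splitting $\pIII$ such that
$N:=\pIII^{-1}e\,\pIII-E$ commutes with $\Lambda$. This splitting commutes
with morphisms and with tensor products.
\end{pr}

\begin{proof}
Existence and uniqueness are \cite[Proposition 3.5]{del}; see
\cite[\S2.6 and Appendix]{dc} for this form. We recall why the rest follows.
The operator $N\otimes1+1\otimes N'$ commutes with $\Lambda$, which settles
tensor products. Read a morphism through $\pIII$ as $u_0+u_{-1}+\cdots$,
where $u_{-m}$ lowers the level by $m$. Then $u_0$ commutes with $E$, hence
with $\sltwo$. If $m>0$ is minimal with $u_{-m}\neq0$, then
$[E,u_{-m}]=[u_0,x_{m-2}]$, where $x_{-1}:=0$. The right side is killed by
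$\ad\Lambda$, and the image of $\ad E$ meets the kernel of $\ad\Lambda$
trivially. So $[E,u_{-m}]=0$. This is impossible, because $\ad E$ is
injective in negative levels.
\end{proof}

From now on we identify $V$ with $V_*$ through $\pIII$. An HL triple is then
the same as a graded $\sltwo$-module, with $E$ of degree $2$, together with
arbitrary operators $x_k$, $k\geq0$, of degree $2$ and level $-k$ that commute
with $\Lambda$. Morphisms are the maps that commute with $\sltwo$ and with
the $x_k$. Kernels, cokernels, tensor products, duals and exterior powers
are formed as for modules over a Lie algebra, without signs.

Let $S_i$ be the irreducible $\sltwo$-module of dimension $i+1$, with lowest
vector $s_i$. With $s_i$ in degree $0$ and all $x_k=0$, it is the HL triple
of $\PP^i\to{\rm pt}$. Let $A$ be the free associative algebra on the
symbols $x_{k,a}$. The symbols $x_{k,0},\ldots,x_{k,k}$ span a copy of the
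$\sltwo$-module $S_k$, so that $\sltwo$ acts on $A$ by derivations. The
algebra $A$ acts on every HL triple, compatibly with $\sltwo$.

Define the \emph{depth} as the degree minus the level. It is preserved by
$\sltwo$. The symbol $x_{k,a}$ has degree $2a+2$ and level $2a-k$, so its
depth is $k+2$. Let $A_m$ be the quotient of $A$ by the span of the words of
depth $>m$. It is finite dimensional, and left multiplication makes it an HL
triple. For any HL triple $V$, any $q\in Q_i$ and $m\gg0$, we have a morphism
\begin{equation}\label{free}
A_m\otimes S_i\longrightarrow V,\qquad w\otimes E^js_i\longmapsto wE^jq .
\end{equation}
The images of these morphisms span $V$.

\subsection{Natural operators}

Let $C$ be a finite dimensional vector space. A \emph{$C$-valued correction}
on a class of HL triples is a family of linear maps $\theta_V:V\to C\otimes V$
that preserve the degree, send $P_p$ into $C\otimes P_{p-1}$, and commute with
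all the morphisms between members of the class.

\begin{lm}\label{yoneda}
The $C$-valued corrections on the class of all HL triples are the maps
\begin{equation}\label{corr}
\theta(E^jq)=\sum_{1\leq|w|\leq j}z(i,j,w)\otimes wE^{j-|w|}q,
\qquad q\in Q_i,\ \ 0\leq j\leq i,
\end{equation}
with arbitrary $z(i,j,w)\in C$. The element $z(i,j,w)$ is the coefficient of
$w\otimes E^{j-|w|}s_i$ in $\theta(1\otimes E^js_i)$, computed in
$A_m\otimes S_i$ for $m\gg0$.
\end{lm}

\begin{proof}
Each term of (\ref{corr}) commutes with morphisms, preserves the degree, and
lowers the level by the depth of $w$. Conversely, given $\theta$, expand
$\theta(1\otimes E^js_i)$ in the basis $w\otimes E^{j'}s_i$. Since $\theta$
preserves the degree, only $j'=j-|w|$ occurs. Since it lowers the
filtration, the empty word does not occur. The coefficients are compatible
with the projections $A_{m+1}\to A_m$. Applying the morphism (\ref{free})
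gives (\ref{corr}).
\end{proof}

\begin{pr}\label{exist}
Part {\rm(1)} of Theorem {\rm\ref{main}} holds.
\end{pr}

\begin{proof}
By Lemma \ref{yoneda} with $C=\Q$, the $\phi_c$ are exactly the good
splittings that are defined for all HL triples and commute with all
morphisms. The five constructions of \cite{dc} have these properties. For
$\omega_{\rm I}$ this is in the appendix to \cite{dc}, for $\pI$ it follows
from the uniqueness in the proof of \cite[Lemma 2.4.1]{dc}, and
$\omega_{\rm II}$ and $\pII$ are their duals.

For a polarized map, $\pIII$ is an isomorphism of MHS, with or without compact
supports \cite[Theorem 1.1.1]{dc}. So $E$ and the $x_k$ are maps of MHS
$H_*\to H_*(1)$, and $wE^{j-|w|}$ is a map of MHS $Q_i(-j)\to H_*$. Since
$E^j:Q_i(-j)\to E^jQ_i$ is an isomorphism of MHS, so is $\phi_c$.
\end{proof}

\begin{rmk}\label{derived}
Deligne constructs $\pIII$ as an isomorphism $K_*\cong Rf_*IC_X$ in the
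derived category of $Y$, where $K_*$ is the direct sum of the shifted perverse
cohomology sheaves. There $E$ and the $x_k$ are arrows $K_*\to K_*[2]$, and
formula (\ref{formula}) makes sense as written. By the uniqueness in
Proposition \ref{deligne}, the resulting isomorphism induces $\phi_c$ on
cohomology. Thus every Hodge-theoretic mechanism comes from a choice of
isomorphism in the decomposition theorem.
\end{rmk}

\subsection{Toric models}

Fix integers $k_1,\ldots,k_n\geq0$. Set $k_0:=0$ and
$b_s:=\sum_{m=0}^s(k_m+2)$. Let $B_s$ be the variety of tuples
$(\ell_0,\ldots,\ell_s)$, where $\ell_m$ is a line in $\C^{b_m}$ and the
coordinate projection $\C^{b_m}\to\C^{b_{m-1}}$ maps $\ell_m$ into
$\ell_{m-1}$. Let $T_s$ be the total space of the line bundle $\ell_s$ on
$B_s$. It has a projective birational toric map to $\AAA^{b_s}$.
We have $B_0=\PP^1$, and $T_0$ is the blow-up of $\AAA^2$ at the origin. For
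$s\geq1$, we have $B_s=\PP(\ell_{s-1}\oplus\mathcal O^{k_s+2})$, and $T_s$ is
the blow-up of $T_{s-1}\times\AAA^{k_s+2}$ along $B_{s-1}\times\{0\}$.
In particular $\dim B_s=b_s-1$.

Set $\xi_s:=-c_1(\ell_s)$ and $\eta_s:=\sum_{m\leq s}t_m\xi_m$, where the
$t_m$ are positive integers. Since $B_s\subseteq\prod_m\PP^{b_m-1}$, the
class $\eta_s$ is ample on $B_s$ and relatively ample on $T_s$. We call
\emph{model} any finite product of polarized maps of the form
$(T_n\to\AAA^{b_n},\eta_n)$ or $(\PP^i\to{\rm pt},c_1(\mathcal O(1)))$.

\begin{lm}\label{faithful}
Every nonzero element of $A$ acts nontrivially on the HL triple of some model.
\end{lm}

\begin{proof}
We may use positive rational $t_m$. Indeed, the cohomology of $T_n$ is even,
so rescaling $\eta_n$ does not change the isomorphism class of the HL triple.

\smallskip\noindent
\emph{Step 1: the perverse filtration.}
The ring $R_s:=H(T_s)=H(B_s)$ is
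\[
R_s=R_{s-1}[\xi_s]\big/\big(\xi_s^{k_s+2}(\xi_s-\xi_{s-1})\big),\qquad s\geq1.
\]
Set $L_0:=\Q\xi_0$ and $L_s:=\xi_sR_s=\bigoplus_{j=1}^{k_s+2}\xi_s^jR_{s-1}$.
Then $R_n=\Q\oplus L_0\oplus\cdots\oplus L_n$. By the blow-up formula, this
decomposition is induced by a decomposition of the direct image of $\Q_{T_n}$.
The summand $L_s$ corresponds to a sum of shifted constant sheaves on a linear
subspace of codimension $b_s$ in $\AAA^{b_n}$. We obtain a good splitting in
which a class of degree $d$ in $L_s$ has level $d-b_s$. In other words, $L_s$ is
the part of depth $b_s$.

In this splitting, the matrix of $\eta_n$ is triangular. Its diagonal block on
$L_s$ is $E=\eta_s$, and its block $L_{s-1}\to L_s$ is multiplication by
$t_s\xi_s$. Passing to $\pIII$ conjugates the matrix by $1+\psi$, where $\psi$
raises the depth. This changes the block $L_{s-1}\to L_s$ by a commutator with
$E$. Therefore $x_{k_s}:L_{s-1}\to L_s$ is the unique element of
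$\Hom(L_{s-1},L_s)$ that commutes with $\Lambda$ and is congruent to $t_s\xi_s$
modulo the image of $\ad E$. It depends only on $t_0,\ldots,t_s$.

\smallskip\noindent
\emph{Step 2.} We claim that, for fixed $t_0,\ldots,t_{s-1}$ and small
$t_s>0$, the action map
\[
\mu_s:S_{k_s}\otimes L_{s-1}\longrightarrow L_s,\qquad
x_{k_s,a}\otimes y\longmapsto x_{k_s,a}\,y,
\]
is injective. Write $k:=k_s$, and let $v_j:=E^js_{k+1}$, $0\leq j\leq k+1$,
be the basis of $S_{k+1}$. Identify $R_{s-1}\otimes S_{k+1}$ with $L_s$ by
$y\otimes v_j\mapsto(t_s\xi_s)^{j+1}y$. The levels match if $R_{s-1}$ is given
the $\sltwo$-action of the hard Lefschetz theorem on $B_{s-1}$. The relation
in $R_s$ shows that
\[
E=\eta_{s-1}\otimes1+1\otimes E+t_s\,\xi_{s-1}\otimes\pi,
\]
where $\pi$ is the projector onto $\Q v_{k+1}$. The map $t_s\xi_s$ becomes
$\iota\otimes v_0$, where $\iota:L_{s-1}\to R_{s-1}$ is the inclusion.

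These formulas make sense at $t_s=0$, where they give the tensor product of
$\sltwo$-modules. So $\Lambda$ and $\mu_s$ are continuous in $t_s$ near $0$, and
it is enough to prove injectivity at $t_s=0$. The map $\iota$ commutes with $E$
and raises the level by $1$. Hence $\iota':=[\Lambda,\iota]$ satisfies
$[E,\iota']=\iota$ and $[\Lambda,\iota']=0$. The element
\[
x:=(k+1)\,\iota\otimes v_0-\iota'\otimes v_1
\]
commutes with $\Lambda$, because $\Lambda v_1=(k+1)v_0$. It is congruent to
$(k+2)\,\iota\otimes v_0$, because
$[E,\iota'\otimes v_0]=\iota\otimes v_0+\iota'\otimes v_1$. Thus
$x=(k+2)x_k$, and
\[
(k+2)\,x_{k,a}=(k+1-a)\,\iota\otimes v_a-\iota'\otimes v_{a+1},
\qquad 0\leq a\leq k .
\]
Let $y_0,\ldots,y_k\in L_{s-1}$, and let $a$ be minimal with $y_a\neq0$. The
coefficient of $v_a$ in $\sum_{a'}x_{k,a'}\,y_{a'}$ is a nonzero multiple of
$\iota(y_a)$. This proves the claim.

\smallskip\noindent
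\emph{Step 3.} Let $\alpha\in A$ be nonzero. Since HL triples are graded by
depth, we may assume that $\alpha$ is homogeneous of positive depth.
Decompose $\alpha$ into its components in the spaces
$S_{k_n}\otimes\cdots\otimes S_{k_1}$. Choose a nonzero component $\alpha'$ with
$n$ minimal. Take the model attached to its sequence $(k_1,\ldots,k_n)$, with
$t_1,\ldots,t_n$ chosen successively as in Step 2.

The class $\xi_0$ has depth $b_0$, and the only larger depths in $R_n$ are
$b_1<\cdots<b_n$. So a word with at least $n$ letters kills $\xi_0$, unless it
lies in $S_{k_n}\otimes\cdots\otimes S_{k_1}$. Hence
$\alpha\,\xi_0=\alpha'\xi_0$. This is nonzero, because all the $\mu_s$ are
injective.
\end{proof}

Let $\mathscr T$ be the class of finite direct sums of shifts of HL triples of
models. It is closed under tensor products. We use the following remark,
familiar from the theory of observable subgroups \cite{bhm}. If $V$ is an HL
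triple of dimension $n\geq1$, then $\sltwo$ and the $x_k$ act by zero on the
line $\bigwedge^nV$. Hence, up to a shift,
\begin{equation}\label{dual}
V^\vee\cong{\textstyle\bigwedge^{n-1}}V\quad
\text{is a direct summand of}\quad V^{\otimes(n-1)} .
\end{equation}

\begin{pr}\label{toric}
Every HL triple is a quotient of an object of $\mathscr T$.
\end{pr}

\begin{proof}
First, a nonzero subobject $U$ of an object $V$ of $\mathscr T$ is a quotient
of an object of $\mathscr T$. Indeed, by (\ref{dual}), $U^\vee$ embeds up to a
shift into $V':=V^{\otimes(\dim U-1)}$. So $U$ is a quotient of a shift of
$V'^\vee$, and (\ref{dual}) applies again to $V'$.

Fix $m$. By Lemma \ref{faithful}, there is $V\in\mathscr T$ such that the finite
dimensional span of the words of depth $\leq m$ injects into $\End(V)$. The
kernel of $A\to\End(V)$ is graded by depth, so $A_m$ is a quotient of the image
of this map. Let $\sltwo$ act on $\End(V)$ by commutators and $A$ by left
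multiplication. Then the image is a subobject of $\End(V)=V\otimes V_0^\vee$,
where $V_0$ is $V$ with all the $x_k$ replaced by zero. The triple $V_0^\vee$ is
a sum of shifts of the $S_i$, so $\End(V)\in\mathscr T$. It follows that $A_m$ is
a quotient of an object of $\mathscr T$, and so is $A_m\otimes S_i$. We conclude
by (\ref{free}).
\end{proof}

\begin{cor}\label{extend}
A $C$-valued correction on the HL triples of models extends uniquely to all HL
triples. It is therefore given by {\rm(\ref{corr})}, with unique coefficients.
\end{cor}

\begin{proof}
The correction extends additively to $\mathscr T$. By Proposition \ref{toric},
any $V$ has a presentation $U_1\to U_0\to V\to0$ with $U_0,U_1\in\mathscr T$.
So $\theta_{U_0}$ descends to a map $\theta_V$. Let $u:V\to V'$ be a homogeneous
morphism, and let $U'_0\to V'$ be the chosen surjection. Choose
$U\in\mathscr T$ mapping onto $U_0\times_{V'}U'_0$. Then $U\to V$ is onto, and
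$\theta$ commutes with $U\to U_0$ and with $U\to U'_0$. Hence it commutes with
$u$. The case $u={\rm id}$ shows that $\theta_V$ is independent of the
presentation.
\end{proof}

\section{There are no other mechanisms}

For $W$ nonsingular and irreducible, let $\one_W$ be the identity map of $W$,
polarized by $\eta=0$. All of $H(W)$ has level $0$. So $\HH(\one_W\times\mt)$
is a sum of shifts of $\HH(\mt)$.

We use Jouanolou's trick \cite{jou}: every variety is the base of a bundle of
affine spaces whose total space is affine. The pull-back to the total space is
an isomorphism on cohomology.

\subsection{Covering by products}

The cup product with the first Chern class of a line bundle is geometric. It is
the Gysin map of the zero section, followed by the pull-back to the zero
section. The domain $T$ of a model is a vector bundle over a nonsingular
projective variety $B$, and $H(T)=H(B)$ is generated by first Chern classes of
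line bundles. Hence the maps $H(X)\to H(X\times T)$, $y\mapsto y\otimes\alpha$,
are geometric. So are the contractions $H(X\times T)\to H(X)$ with linear forms
on $H(T)$: restrict to $X\times B$, multiply by a class of $B$, and push forward.
It follows that, for the domains $T,T'$ of any two models,
\begin{equation}\label{tensor}
u\otimes v\ \text{ is geometric if $u$ is geometric and
$v:H(T)\to H(T')$ is linear.}
\end{equation}

Let $Z$ be a nonsingular closed subvariety of a nonsingular $X$. Let $W$ be the
deformation to the normal cone \cite[\S5.1]{fulton}. It is a nonsingular variety
over $X\times\AAA^1$. Its part over $\Gm$ is $X\times\Gm$, and its fiber over
$0$ is the normal bundle of $Z$. The Gysin sequence of this fiber reads
\begin{equation}\label{gysin}
H^{d-1}(Z)\longrightarrow H^{d+1}(W)\longrightarrow H^{d+1}(X\times\Gm)
\longrightarrow H^d(Z).
\end{equation}
The classes of $X$ extend to $W$. So the last map sends
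$\alpha+\beta\cup d\log t$ to $\pm\beta|_Z$, for $\alpha,\beta\in H(X)$.
Let $\rho:H^{d+1}(W)\to H^d(X)$ be the restriction followed by the residue.
It is geometric, and
\begin{equation}\label{kernel}
{\rm Im}\,\rho=\Ker\{H^d(X)\to H^d(Z)\}.
\end{equation}

\begin{lm}\label{invariants}
Let $\ff=(f:X\to Y,\eta)$ be a polarized map with $X$ nonsingular and $Y$ affine.
For every $d$, the space $P_0H^d(X)\cap\Ker\eta$ is the image of a geometric map
$H^{d'}(W)\to H^d(X)$, with $W$ nonsingular and irreducible.
\end{lm}

\begin{proof}
First, let $Z\to M$ be any map of nonsingular varieties, with $M$ irreducible.
We claim that the kernel of $H^m(M)\to H^m(Z)$ is the image of a geometric map.
By Jouanolou's trick, we may assume that $Z$ is affine. Then $Z$ embeds as a
closed subvariety of $M\times\AAA^n$ over $M$. Apply (\ref{kernel}) to this
embedding, and restrict to $M\times\{0\}$.

By \cite[Theorems 4.1.1 and 4.1.3]{pf}, $P_0H^d(X)$ is the kernel of the
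restriction to the preimage $X_1$ of a general linear section of $Y$ of a
suitable codimension. We allow $X_1=X$ and $X_1=\emptyset$. By Bertini's theorem,
$X_1$ is nonsingular.

Let $\mathcal L$ be a line bundle with first Chern class $\eta$. Let
$\pi:M\to X$ be its projective completion, with sections $\sigma_0$ and
$\sigma_\infty$. The classes in $H^{d+2}(M)$ killed by $\sigma_\infty^*$ are the
classes $\sigma_{0*}y$, with $y\in H^d(X)$. We have $\pi_*\sigma_{0*}y=y$ and
$\sigma_0^*\sigma_{0*}y=\eta y$. Moreover, $\sigma_{0*}y$ vanishes on
$\pi^{-1}(X_1)$ if and only if $y$ vanishes on $X_1$. Therefore
\[
P_0H^d(X)\cap\Ker\eta=\pi_*\Ker\{H^{d+2}(M)\to
H^{d+2}(X\sqcup X\sqcup\pi^{-1}(X_1))\},
\]
and the claim applies.
\end{proof}

\begin{pr}\label{cover}
Let $\ff$ be as in Lemma {\rm\ref{invariants}}. Then $H(X)$ is spanned by the
images of the geometric morphisms $\HH(\one_W\times\mt)\to\HH(\ff)$, with $W$
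nonsingular and $\mt$ a model.
\end{pr}

\begin{proof}
By Proposition \ref{toric}, $H(X)$ is spanned by the images of homogeneous
morphisms $u:\HH(\mt)\to\HH(\ff)$. Fix one. By (\ref{dual}), $\HH(\mt)^\vee$ is,
up to a shift, a direct summand of $\HH(\mt')$, where $\mt'$ is a power of $\mt$.
The projection onto this summand and the evaluation give a morphism
$\epsilon:\HH(\mt')\otimes\HH(\mt)\to\Q$. The inclusion of the summand turns $u$
into a homogeneous class $y\in\HH(\ff\times\mt')$, killed by $\sltwo$ and by the
$x_k$, such that
\[
u(\alpha)=(1\otimes\epsilon)(y\otimes\alpha),\qquad\alpha\in\HH(\mt).
\]
The class $y$ lies in $P_0$ and is killed by the polarization. The target of
$\ff\times\mt'$ is affine. So Lemma \ref{invariants} gives a geometric map $\rho$,
defined on some $H^{d'}(W)$, whose image contains $y$ and consists of classes with
these two properties. Extended by zero to the other degrees, $\rho$ is a
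geometric morphism $\HH(\one_W)\to\HH(\ff\times\mt')$. By (\ref{tensor}),
$(1\otimes\epsilon)\circ(\rho\otimes1)$ is a geometric morphism
$\HH(\one_W\times\mt)\to\HH(\ff)$. Its image contains the image of $u$.
\end{proof}

For singular domains we use maps of MHS instead of geometric maps.

\begin{lm}\label{singular}
For every polarized map $\ff$, the space $\IH(X)$ is spanned by the images of
morphisms $\HH(\one_W\times\mt)\to\HH(\ff)$ that are maps of MHS up to a Tate
twist, with $W$ nonsingular and $\mt$ a model.
\end{lm}

\begin{proof}
Let $W$ be a resolution of $X$. The MHS $\IH^d(X)$ is a direct summand of $H^d(W)$
\cite{saito,pf2}. So there is a surjection of MHS $\pi$ from $H^d(W)$ onto the
degree $d$ part of $Q_i$. Extend it by zero to $H(W)$. Take $m\gg0$, and let
$v:\HH(\mt)\to A_m\otimes S_i$ be a homogeneous morphism. Both sides live in even
degrees, so we may assume that $v$ has degree $2n$. Send $y\otimes\alpha$ to the
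image of $v(\alpha)$ under the map (\ref{free}) attached to $q=\pi(y)$. This
defines a morphism $\HH(\one_W\times\mt)\to\HH(\ff)$.

A class $\alpha$ of degree $2b$ has type $(b,b)$, and $v(\alpha)$ acts as a map
of MHS $Q_i\to\IH(X)(b+n)$. So our morphism is a map of MHS with values in
$\IH(X)(n)$. By Proposition \ref{toric}, the images span as $d$, $i$ and $v$ vary.
\end{proof}

\subsection{Natural endomorphisms of cohomology}

Let $X\subseteq\AAA^n$ be closed, nonsingular and irreducible, of dimension
$d\geq1$. Choose a Whitney stratification of its closure $\overline X$ in $\PP^n$
that has $X$ as a stratum. Choose a quartic form $g_4$ whose zero locus in the
hyperplane at infinity is nonsingular and transverse to the strata of
$\overline X\setminus X$. Let $G$ be the affine space of the polynomials $g$ with
$\deg(g-g_4)\leq3$. Set $D_g:=X\cap\{g=0\}$, and let $\Delta\subseteq G$ be the set
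of those $g$ for which $0$ is a critical value of $g|_X$.

For every $g\in G$, the projective closure of $\{g=0\}$ is transverse to the
strata at infinity. So $\Delta$ is closed, and Thom's isotopy lemma shows that the
pairs $(X,D_g)$ form a locally trivial family over $G\setminus\Delta$. For the same
reason, each function $g|_X$ has finitely many critical points and no
singularities at infinity. Classical Lefschetz theory thus applies to it
\cite{lamotke,agv,tibar}.

\begin{lm}\label{monodromy}
The local system $H^d(X,D_g)$ on $G\setminus\Delta$ has no nonzero invariants.
\end{lm}

\begin{proof}
We show that the dual local system $H_d(X,D_g)$ has no nonzero coinvariants.
The pairs $(x,g)$ such that $x$ is a singular point of $D_g$ form a bundle of
affine spaces over $X$, of dimension $\dim G-1$. It maps onto $\Delta$ with finite
fibers. So $\Delta$ is an irreducible hypersurface, and its meridians are
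conjugate in $\pi_1(G\setminus\Delta)$.

Polynomials of degree $\leq3$ separate $1$-jets at any two points. Hence, for a
general $g$, the function $g|_X$ has nondegenerate critical points with distinct
nonzero critical values. The line $\{g-t\}_{t\in\C}$ then meets $\Delta$
transversally. A distinguished system of paths on this line gives meridians
$\gamma_s$ and thimbles $\tau_s$. The thimbles form a basis of $H_d(X,D_g)$, and the
Picard--Lefschetz formula for relative homology reads
\begin{equation}\label{pl}
\gamma_s(\tau)=\tau\pm(\partial\tau\cdot\partial\tau_s)\,\tau_s,
\qquad\tau\in H_d(X,D_g).
\end{equation}

The elements of $G$ realize every $3$-jet at a point of $X$. So some $g_0\in G$
has a critical point of type $A_2$ on $D_{g_0}$. For a general $g$ near $g_0$,
this point splits into two nondegenerate ones, whose vanishing cycles have
intersection number $\pm1$. By (\ref{pl}), some meridian acts nontrivially.
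Hence all the meridians do. By (\ref{pl}) again, every $\tau_s$ lies in the image
of $\gamma_s-1$.
\end{proof}

\begin{pr}\label{rigid}
Suppose that an endomorphism $z$ of the MHS $H^d(X)$ is given for every $d$ and
every nonsingular $X$, and that these endomorphisms commute with geometric maps.
Then they are all equal to the same rational scalar.
\end{pr}

\begin{proof}
After subtracting a scalar, we may assume that $z=0$ on the cohomology of a point.
Then $z=0$ on every $H^0$. Let $d\geq1$, and assume that $z=0$ in degrees $<d$.
By Jouanolou's trick and the Lefschetz theorem for general linear sections of
affine varieties \cite{pf}, every $H^d(X)$ injects by a pull-back into the $H^d$
of a nonsingular affine variety of dimension $\leq d$. So we may assume that $X$
is affine and irreducible of dimension $d$. We use the notation above.

For $g\notin\Delta$, the deformation to the normal cone of $D_g\subseteq X$ is
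\[
W_g=\{(x,t,v)\in X\times\AAA^2:\ tv=g(x)\}.
\]
Since $H^{d+1}(X)=0$ and $H^d(D_g)=0$, the sequence (\ref{gysin}) becomes an exact
sequence of geometric maps
\[
H^{d-1}(D_g)\longrightarrow H^{d+1}(W_g)\stackrel{\rho}{\longrightarrow}H^d(X)
\longrightarrow0 .
\]
By induction, the endomorphism $z_g$ of $H^{d+1}(W_g)$ kills $\Ker\rho$. It induces
$z$ on $H^d(X)$.

Over a dense Zariski open subset $U$ of $G\setminus\Delta$, the groups
$H^{d+1}(W_g)$ form a graded polarizable variation of MHS $\mathcal H$, with an
integral structure \cite{saito}. The map $\rho$ is a map from $\mathcal H$ to a
constant local system. The projection $W_g\to X$ is a trivial $\Gm$-bundle away
from $D_g$, and the preimage of a small coordinate ball centered on $D_g$ is
contractible. So its nonzero direct image sheaves are $R^0=\Q_X$ and $R^1=j_!\Q$,
where $j$ is the inclusion of $X\setminus D_g$. The same computation holds for the
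whole family over $U$. Since $H^{d+1}(X)=H^{d+2}(X)=0$, the Leray spectral sequence
identifies $\mathcal H$ with the local system $H^d(X,D_g)$. As $\pi_1(U)$ maps onto
$\pi_1(G\setminus\Delta)$, Lemma \ref{monodromy} shows that $\mathcal H$ has no
nonzero invariants.

Choose $g\in U$ outside a suitable countable union of nowhere dense analytic
subsets. Then every Hodge class in $\End(\mathcal H_g)$ remains a Hodge class under
parallel transport. These classes inject into the graded piece of weight $0$, where
the polarization is definite on them. The monodromy preserves the polarization and
a lattice, so it acts on them through a finite group; cf.\ \cite{andre}. In
particular, $z_g$ has a finite orbit. Let $\overline z$ be the average of this orbit.

The operator $\overline z$ commutes with the monodromy, kills $\Ker\rho$, and induces
$z$ on $H^d(X)$. It thus factors through the constant quotient $H^d(X)$, and its
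image consists of invariants. So $\overline z=0$, and therefore $z=0$ on $H^d(X)$.
\end{proof}

\subsection{The coefficients of a mechanism}

Let $\phi$ be a splitting mechanism, and set $\theta:=\pIII^{-1}\phi-1$. This operator
preserves the degree, lowers the filtration, and commutes with geometric morphisms.

\begin{pr}\label{coeff}
There are unique endomorphisms $z(i,j,w)$ of $H^d(W)$, for every $d$ and every
nonsingular irreducible $W$, such that on $\HH(\one_W\times\mt)$, for every model $\mt$,
\[
\theta(y\otimes E^jq)=\sum_{1\leq|w|\leq j}z(i,j,w)(y)\otimes wE^{j-|w|}q,
\qquad y\in H^d(W),\ \ q\in Q_i .
\]
They commute with geometric maps, and they determine $\phi$. If $\phi$ is
Hodge-theoretic, then they are endomorphisms of MHS.
\end{pr}

For disconnected $W$, we let $z(i,j,w)$ act on each component separately.

\begin{proof}
Let $u:H(W)\to H(W')$ be geometric, and let $v:\HH(\mt)\to\HH(\mt')$ be any
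morphism between models. By (\ref{tensor}), $u\otimes v$ is a geometric morphism, so
it commutes with $\theta$. Taking for $u$ the projector onto $H^d(W)$, we see that
$\theta$ preserves $H^d(W)\otimes\HH(\mt)$. Its restrictions form a $C$-valued
correction on the models, with $C=\End H^d(W)$. Corollary \ref{extend} gives the
existence and the uniqueness of the $z(i,j,w)$.

If $u:H^d(W)\to H^{d'}(W')$ is geometric, then the maps $uz(i,j,w)-z(i,j,w)u$ are the
coefficients of the zero correction with values in $\Hom(H^d(W),H^{d'}(W'))$. So they
vanish.

The $z(i,j,w)$ determine $\phi$ on the products $\one_W\times\mt$. By Proposition
\ref{cover}, they determine it whenever the target $Y$ is affine. In general,
Jouanolou's trick gives a bundle of affine spaces $Y'\to Y$ with $Y'$ affine. The
pull-back to $X\times_YY'$ is a bijective geometric morphism, which reduces us to
the affine case.

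Finally, the degree $2b$ cohomology of a model is a sum of copies of $\Q(-b)$. If
$\phi$ is Hodge-theoretic, then the correction takes its values in the subspace of $C$
formed by the endomorphisms of MHS. By Corollary \ref{extend}, so do its coefficients.
\end{proof}

\begin{pr}\label{kunneth}
The mechanism $\pIII$ is compatible with all products. A mechanism $\phi$ that is
compatible with the product by $\PP^1\to{\rm pt}$ is equal to $\pIII$.
\end{pr}

\begin{proof}
The first assertion is part of Proposition \ref{deligne}. For the second, note that
$S_1$ has only one good splitting. So the hypothesis says that $\theta$ acts on
$\HH(\ff)\otimes S_1$ as $\theta\otimes1$. Fix $W$ and $d$, and let $\Theta$ be the
correction on all HL triples with the coefficients of Proposition \ref{coeff}. We have
$\Theta_{V\otimes S_1}=\Theta_V\otimes1$ for models. By Proposition \ref{toric}, this
holds for every $V$. Since $S_i$ embeds into $S_1^{\otimes i}$, it follows that
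$\Theta_{V\otimes S_i}=\Theta_V\otimes1$.

Take $V=A_m$. The element $1\in A_m$ is primitive, so $\Theta(1)=0$ by (\ref{corr}).
Hence $\Theta(1\otimes E^js_i)=0$ for all $i,j,m$. By Lemma \ref{yoneda}, all the
coefficients vanish. By Proposition \ref{coeff}, $\phi=\pIII$.
\end{proof}

\subsection{When the splittings agree}

By (\ref{formula}), all the $\phi_c$ agree on the primitive spaces $Q_i$. For $\pI$ and
$\pIII$, this is \cite[Proposition 3.6]{del}. To decide whether they agree everywhere,
it is enough to compare two of them.

\begin{cor}\label{agree}
For a polarized map, the following conditions are equivalent:
{\rm(a)} all the splittings $\phi_c$ coincide;
{\rm(b)} $\pI=\pII$;
{\rm(c)} $N\Lambda=0$, with $N$ as in {\rm(\ref{normal})}.
\end{cor}

\begin{proof}
By Theorem \ref{main}(1), (a) implies (b).

By definition, $\pI(E^jq)=\eta^j\pI(q)$ for $q\in Q_i$ and $j\leq i$. So
$N_{\rm I}:=\pI^{-1}\eta\,\pI-E$ kills $\bigoplus_{j<i}E^jQ_i$, which is the image of
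$\Lambda$. That is, $N_{\rm I}\Lambda=0$. Dually, $\Lambda N_{\rm II}=0$. If (b) holds,
then $N_{\rm I}=N_{\rm II}$ commutes with $\Lambda$. Hence $\pI=\pIII$, and (c) follows.

If (c) holds, then every $x_k$ kills $E^jQ_i$ for $j<i$. So $x_{k,a}$ kills $E^{j'}Q_i$
whenever $j'+a<i$. In (\ref{formula}), the rightmost letter $x_{k,a}$ of $w$ is applied to
$E^{j'}q$ with $j'=j-|w|$, and $j'+a<j\leq i$. So the sum vanishes, and (a) holds.
\end{proof}

\begin{ex}\label{bundle}
Let $f$ be the $\PP^1$-bundle of a rank two vector bundle on a nonsingular $Y$. Let
$\eta$ be the hyperplane class, with $\eta^2=\alpha\eta+\beta$ and $\alpha,\beta\in H(Y)$.
Then $Q_1=H(Y)$ and $\pIII(Eq)=(\eta-\alpha/2)q$. We find that $x_0=\alpha/2$ and
$x_2=(\beta+\alpha^2/4)\Lambda$, and that the other $x_k$ vanish. Only the coefficient
$\lambda:=c(1,1,x_{0,0})$ matters, and
\[
\phi_c(Eq)=\Big(\eta+\frac{\lambda-1}{2}\,\alpha\Big)q .
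\]
The values $\lambda=1,-1,0$ give $\pI$, $\pII$, $\pIII$.

For $\PP(\mathcal O(1)\oplus\mathcal O(-1))\to\PP^2$, we have $\alpha=0$ and $\beta\neq0$.
All the splittings coincide, although $N\neq0$. So the condition $N=0$, which is the
existence of an $e$-good splitting in the sense of \cite{dc}, is sufficient for
$\pI=\pII$ but not necessary. It should be replaced by (c) in
\cite[Proposition 2.5.2]{dc}.
\end{ex}

\begin{rmk}
Residues cannot be omitted from Definition \ref{mech}. The rule that uses $\pI$ in even
degrees and $\pIII$ in odd degrees is Hodge-theoretic, and it commutes with the morphisms
built from pull-backs and Gysin maps. It is not of the form $\phi_c$, as one sees on the
product of the identity map of an elliptic curve with a model for which $\pI\neq\pIII$.
Nor can one restrict to projective varieties. Their Hodge structures are semisimple, and
one could choose a different $c$ for each simple Hodge structure, taken up to Tate twist.
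\end{rmk}

\begin{thebibliography}{99}

\bibitem{ahl} O. Amini, J. Huh, M. Larson, A decomposition theorem for Lefschetz
modules, arXiv:2511.02026.

\bibitem{andre} Y. Andr\'e, Mumford--Tate groups of mixed Hodge structures and the
theorem of the fixed part, Compositio Math. 82 (1992), 1--24.

\bibitem{agv} V.I. Arnold, S.M. Gusein-Zade, A.N. Varchenko, \emph{Singularities of
differentiable maps, II}, Birkh\"auser, 1988.

\bibitem{bbd} A. Beilinson, J. Bernstein, P. Deligne, Faisceaux pervers,
Ast\'erisque 100 (1982).

\bibitem{bhm} A. Bia\l ynicki-Birula, G. Hochschild, G.D. Mostow, Extensions of
representations of algebraic linear groups, Amer. J. Math. 85 (1963), 131--144.

\bibitem{bp} P. Brosnan, G. Pearlstein, On the algebraicity of the zero locus of an
admissible normal function, arXiv:0910.0628.

\bibitem{pf2} M.A. de Cataldo, The perverse filtration and the Lefschetz hyperplane
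theorem, II, J. Algebraic Geom. 21 (2012), 305--345.

\bibitem{dc} M.A. de Cataldo, Hodge-theoretic splitting mechanisms for projective maps
(in appendix, a letter from P. Deligne), arXiv:1312.1169.

\bibitem{pf} M.A. de Cataldo, L. Migliorini, The perverse filtration and the Lefschetz
hyperplane theorem, Ann. of Math. 171 (2010), 2089--2113.

\bibitem{proj} M.A. de Cataldo, L. Migliorini, The projectors of the decomposition
theorem are motivic, arXiv:1401.3705.

\bibitem{del} P. Deligne, D\'ecompositions dans la cat\'egorie d\'eriv\'ee, in
\emph{Motives} (Seattle, 1991), Proc. Sympos. Pure Math. 55, Part 1, Amer. Math. Soc.,
1994, 115--128.

\bibitem{fulton} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{hmms} T. Hausel, A. Mellit, A. Minets, O. Schiffmann, $P=W$ via
$\mathcal H_2$, arXiv:2209.05429.

\bibitem{hm} A. Huber, S. M\"uller-Stach, \emph{Periods and Nori motives},
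Springer, 2017.

\bibitem{jou} J.-P. Jouanolou, Une suite exacte de Mayer--Vietoris en $K$-th\'eorie
alg\'ebrique, in \emph{Algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer,
1973, 293--316.

\bibitem{lamotke} K. Lamotke, The topology of complex projective varieties after
S. Lefschetz, Topology 20 (1981), 15--51.

\bibitem{saito} M. Saito, Mixed Hodge modules, Publ. RIMS 26 (1990), 221--333.

\bibitem{schnell} C. Schnell, Primitive cohomology and the tube mapping,
Math. Z. 268 (2011), 1069--1089.

\bibitem{tibar} M. Tib\u{a}r, \emph{Polynomials and vanishing cycles}, Cambridge Tracts
in Math. 170, Cambridge Univ. Press, 2007.

\end{thebibliography}
\end{document}
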